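\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\Sa}{\mathcal{S}_d}
\newcommand{\Sf}{\mathcal{S}^f_d}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\gS}{\operatorname{gr}\mathcal{S}^f_d}
\newcommand{\Pev}{\mathcal{P}^{\mathrm{ev}}_d(l)}
\newcommand{\hx}{\hat{x}}
\newcommand{\hc}{\hat{c}}
\newcommand{\hs}{\hat{s}}

\begin{document}

\title[Centers of cyclotomic Sergeev superalgebras: a short proof]{A short proof of Ruff's theorem on centers of cyclotomic Sergeev superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ruff's theorem that, at odd level, every even central element of a cyclotomic Sergeev superalgebra is a symmetric polynomial in the squares of the polynomial generators, and we recover his basis. The proof works over any commutative ring in which $2$ is not a zero divisor, and we show that this condition cannot be weakened.
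\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of Ruff's description \cite{R} of the centers of the cyclotomic Sergeev superalgebras $\Sf$ of odd level $l$. These superalgebras were introduced by Brundan and Kleshchev \cite{BK} as quotients of Nazarov's affine Sergeev superalgebra \cite{N}. Symmetric polynomials in the squares of the polynomial generators $\hx_1,\dots,\hx_d$ are easily seen to be central, and the problem is to show that there is nothing else.

Ruff follows Brundan's treatment \cite{B} of degenerate cyclotomic Hecke algebras and computes the center of the associated graded superalgebra $\gS$. He describes the centralizer of the polynomial generators by \emph{X-cycles}, refines these to \emph{CX-cycles} and \emph{odd skew cycles} to account for the Clifford generators, and takes orbit sums under the symmetric group. Multiplication rules for the cycles then relate the orbit sums to symmetric polynomials. Li and Shi \cite{LS} later recovered the rank of the even center, over domains in which $2$ is invertible, from a symmetrizing form, a basis of the cocenter, and generic semisimplicity. The analogous problem for non-degenerate cyclotomic Hecke algebras was recently settled, using quiver varieties, by Hu, Mathas, Shi and Webster \cite{HMSW}.

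Write $Z(\Sf)$ for the supercenter, whose even part is the even center considered in \cite{R}, and write $p_d(\mu)$ for the monomial symmetric polynomial in $\hx_1,\dots,\hx_d$ attached to a partition $\mu$. We prove Ruff's theorem in the following form.

\begin{Theorem}\label{main}
Let $l$ be odd, and let $R$ be a commutative ring in which $2$ is not a zero divisor. Then $Z(\Sf)$ is the set of symmetric polynomials in $\hx_1^2,\dots,\hx_d^2$. In particular it equals the even center. It has an $R$-basis consisting of the $p_d(\mu)$, where $\mu=(\mu_1\geq\dots\geq\mu_m>0)$ has even parts and $\sum_{h=1}^m(1+\lfloor\mu_h/l\rfloor)\leq d$.
\end{Theorem}

No hypothesis on $2$ is stated in \cite{R}, but this one is forced. Apart from the trivial case $d=l=1$, the even center is strictly larger whenever $2$ is a zero divisor (Remark~\ref{two}).

Our proof looks at just one coefficient for each $\mu$, that of a \emph{standard monomial} $b(\mu)\in\gS$. It has two parts:
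\begin{enumerate}
\item[(i)] Every nonzero element of $Z(\gS)$ involves a standard monomial (Proposition~\ref{detect}).
\item[(ii)] The coefficients of the standard monomials in the leading terms of the $p_d(\mu)$ form a unitriangular matrix (Proposition~\ref{triangular}).
\end{enumerate}
Part (i) uses only necessary conditions for centrality, and the elements in (ii) are central from the outset. So we construct no centralizers or orbit sums, and need neither the three families of cycles nor their signs and multiplication rules. The only result we quote is the PBW theorem.

Several ingredients come from earlier work. The filtration, the indexing set and Lemma~\ref{power} are those of \cite{B,R}. Triangularity with respect to the number of indices involved is the idea behind Murphy's basis \cite[1.9]{M} and its generalization \cite[Theorem~2.7]{B}. In the proof of Proposition~\ref{detect}, Step~1 condenses Ruff's treatment of odd cycles, and Step~3 is an observation from the proof of \cite[Theorem~2.3]{B}. Steps~2 and~4 are the classical manipulations that determine the split conjugacy classes of the hyperoctahedral group (see \cite{WW}). Finally, detecting central elements by a few coefficients is dual to spanning the cocenter, as is done in \cite{LS}.

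\section{Preliminaries}

\subsection{Notation}

Let $l$ and $d$ be positive integers and $R$ a commutative ring. Further hypotheses will be stated where they are used. Put $I_a=\{1,\dots,a\}$, and let $1_i$ be the $i$th unit vector of $\mathbb{Z}^d$ or $\mathbb{Z}_2^d$. The orbits of an element of the symmetric group $\Sigma_d$ include its fixed points. We compose permutations from right to left, so for distinct $i,j_1,\dots,j_q$ we have
\begin{equation}\label{cycle}
(j_1\ i)(j_2\ i)\cdots(j_q\ i)=(j_q\ \dots\ j_1\ i).
\end{equation}

The parity of an element $g$ of a superalgebra is denoted $|g|$. The \emph{supercenter} is the span of the even or odd elements $z$ such that $zg=(-1)^{|z||g|}gz$ for every even or odd $g$.

\subsection{Superalgebras}

\begin{Definition}
The \emph{affine Sergeev superalgebra} $\Sa$ is generated over $R$ by the group $\Sigma_d$, commuting elements $\hx_1,\dots,\hx_d$, and elements $\hc_1,\dots,\hc_d$. The $\hc_i$ are odd and the other generators are even. Writing $\hs_i=(i\ \,i{+}1)$, the remaining relations are
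\begin{gather*}
\hc_i^2=1,\quad \hc_i\hx_i=-\hx_i\hc_i,\quad \hc_i\hc_j=-\hc_j\hc_i,\quad \hc_i\hx_j=\hx_j\hc_i\qquad(j\neq i),\\
w\hc_i=\hc_{w(i)}w\qquad(w\in\Sigma_d),\\
\hx_{i+1}\hs_i-\hs_i\hx_i=1+\hc_i\hc_{i+1},\qquad \hs_i\hx_j=\hx_j\hs_i\qquad(j\neq i,i+1).
\end{gather*}
Given $f(x)=x^l+f_{l-2}x^{l-2}+f_{l-4}x^{l-4}+\cdots\in R[x]$, the \emph{cyclotomic Sergeev superalgebra} $\Sf$ of \emph{level} $l$ is obtained by adding the relation $f(\hx_1)=0$.
\end{Definition}

The next fact is standard. We include the calculation to show that it is valid over any $R$.

\begin{Lemma}\label{central}
Symmetric polynomials in $\hx_1^2,\dots,\hx_d^2$ belong to $Z(\Sf)$.
\end{Lemma}

\begin{proof}
They are even and commute with all $\hx_j$ and $\hc_j$. Abbreviate $\hs_i$, $\hx_i$, $\hx_{i+1}$, $\hc_i\hc_{i+1}$ to $s,u,v,e$. From $su=vs-1-e$ and $sv=us+1-e$ we get
$$su^2=v^2s-D,\qquad sv^2=u^2s+D,\qquad\text{where } D=u+v+(v-u)e.$$
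As $D$ commutes with $v^2$, it follows that $s$ commutes with $u^2+v^2$ and $u^2v^2$. A symmetric polynomial in the squares is a polynomial in these two elements and the $\hx_j$ with $j\neq i,i+1$, so it commutes with $s$.
\end{proof}

\subsection{Filtration}

Let $F_k\subseteq\Sf$ be spanned by the products of generators having at most $k$ factors from $\{\hx_1,\dots,\hx_d\}$, and let $F_{-1}=0$. Put $\gS=\bigoplus_k F_k/F_{k-1}$, and write $\gr_k$ for the map $F_k\to F_k/F_{k-1}$. The \emph{leading term} of $z\in F_k\setminus F_{k-1}$ is $\gr_k z$. Clearly $\gr_k$ maps $Z(\Sf)\cap F_k$ into $Z(\gS)$.

The superalgebra $\gS$ is generated by $x_i=\gr_1\hx_i$, $c_i=\gr_0\hc_i$ and $\Sigma_d$. These satisfy the relations of $\Sa$ with the last line replaced by $wx_i=x_{w(i)}w$. For $j<i$ define
$$t_{ji}=\sum_{p=0}^{l-1}x_i^{l-1-p}(1+c_jc_i)\,x_j^{p}\,(j\ i),\qquad y_i=\sum_{j<i}t_{ji}.$$

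\begin{Lemma}\label{power}
We have $\hx_i^l\in F_{l-1}$ and $\gr_{l-1}\hx_i^l=y_i$. In particular, $x_i^l=0$.
\end{Lemma}

\begin{proof}
For $i=1$ this holds because $f(\hx_1)=0$ gives $\hx_1^l\in F_{l-2}$. Telescoping the relation $\hx_{i+1}\hs_i-\hs_i\hx_i=1+\hc_i\hc_{i+1}$ gives
$$\hx_{i+1}^l=\hs_i\hx_i^l\hs_i+\sum_{p=0}^{l-1}\hx_{i+1}^{l-1-p}(1+\hc_i\hc_{i+1})\,\hx_i^p\,\hs_i.$$
Since conjugation by $(i\ \,i{+}1)$ takes $t_{ji}$ to $t_{j,i+1}$ for $j<i$, the lemma follows by induction.
\end{proof}

A \emph{monomial} is an element $x^\alpha c^\epsilon w=x_1^{\alpha_1}\cdots x_d^{\alpha_d}c_1^{\epsilon_1}\cdots c_d^{\epsilon_d}w$ of $\gS$ with $0\leq\alpha_i<l$, $\epsilon\in\mathbb{Z}_2^d$ and $w\in\Sigma_d$. The PBW theorem \cite[Theorem~15.4.6]{K}, which we need only for $R=\mathbb{C}$, states that the corresponding lifts $\hx^\alpha\hc^\epsilon w$ form a basis of $\Sf$.

\begin{Lemma}\label{pbw}
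For any $R$, the monomials form a basis of $\gS$.
\end{Lemma}

\begin{proof}
They span by the relations and Lemma~\ref{power}. Hence the lifts of the monomials of degree at most $k$ span $F_k$, and it is enough to show that the lifts are linearly independent. Suppose first that $R$ is the polynomial ring $R_0=\mathbb{Z}[f_{l-2},f_{l-4},\dots]$. Since $R_0$ embeds in $\mathbb{C}$, independence follows from the PBW theorem. So the lifts form a basis over $R_0$, and by base change they do so over any $R$.
\end{proof}

\section{Standard monomials}

\subsection{Supports and weights}

A monomial \emph{occurs} in an element of $\gS$ if its coefficient there is nonzero. The \emph{support} of $b=x^\alpha c^\epsilon w$ is the set of $i$ such that $\alpha_i\neq0$, $\epsilon_i\neq0$ or $w(i)\neq i$. The monomials with support in a given $A\subseteq I_d$ span a subalgebra, whose elements we call \emph{supported in} $A$. Elements supported in disjoint sets supercommute. The \emph{weight} in $b$ of an orbit $A$ of $w$ is
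$$|A|-1+\sum_{i\in A}\alpha_i.$$

\begin{Definition}
For a partition $\mu=(\mu_1\geq\dots\geq\mu_m>0)$, possibly empty, write $\mu_h=q_hl+r_h$ with $0\leq r_h<l$, and put
$$n(\mu)=\sum_{h=1}^m(q_h+1),\qquad k(\mu)=\sum_{h=1}^m(\mu_h-q_h).$$
Let $\Pev$ be the set of $\mu$ with even parts and $n(\mu)\leq d$.

For an interval $B=\{i-q,\dots,i\}\subseteq I_d$ and $0\leq r<l$, put
$$b(B,r)=x_{i-q}^{l-1}\cdots x_{i-1}^{l-1}\,x_i^r\ (i{-}q\ \dots\ i{-}1\ \,i).$$
Given $\mu\in\Pev$, cut $I_{n(\mu)}$ into consecutive intervals $B_1,\dots,B_m$ with $|B_h|=q_h+1$. The \emph{standard monomial} of $\mu$ is
$$b(\mu)=b(B_1,r_1)\cdots b(B_m,r_m).$$
\end{Definition}

Thus $b(\mu)$ has support $I_{n(\mu)}$, and its orbit $B_h$ has weight $\mu_h$.

\begin{Example}
For $l=3$ and $d=2$ the partitions are $\emptyset$, $(2)$, $(2,2)$ and $(4)$. Their standard monomials are $1$, $x_1^2$, $x_1^2x_2^2$ and $x_1^2x_2\,(1\ 2)$.
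\end{Example}

\subsection{Detecting central elements}

\begin{Proposition}\label{detect}
Suppose that $l$ is odd and $2$ is not a zero divisor in $R$. Then in every nonzero $z\in Z(\gS)$ some standard monomial occurs.
\end{Proposition}

\begin{proof}
We use two properties of $z$. First, if $\gamma$ is a monomial of degree $0$, then $\gamma\cdot g=(-1)^{|\gamma||g|}\gamma g\gamma^{-1}$ defines an algebra automorphism of $\gS$ which fixes $z$ and permutes the monomials up to sign. As $2$ is not a zero divisor, this gives:
\begin{equation}\label{conj}
\text{if $b$ occurs in $z$, then so does the monomial $\pm\gamma\cdot b$, and $\gamma\cdot b\neq-b$.}
\end{equation}
Second, write $z=\sum g_{\epsilon,w}\,c^\epsilon w$ with $g_{\epsilon,w}\in R[x_1,\dots,x_d]/(x_1^l,\dots,x_d^l)$. Then $x_iz=zx_i$ says that
\begin{equation}\label{slide}
x_i\,g_{\epsilon,w}=(-1)^{\epsilon_{w(i)}}\,x_{w(i)}\,g_{\epsilon,w}.
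\end{equation}
Take any monomial $b=x^\alpha c^\epsilon w$ occurring in $z$. We change it into a standard one, passing only through monomials that occur in $z$.

\smallskip
\emph{Step 1: $\sum_{i\in A}\epsilon_i$ is even for each orbit $A$ of $w$.}
Suppose it is odd. Applying \eqref{slide} once around $A$ gives $x_ig_{\epsilon,w}=-x_ig_{\epsilon,w}$ for $i\in A$. So $x_ig_{\epsilon,w}=0$, which forces $\alpha_i=l-1$ for all $i\in A$. Write $b=\pm x^\alpha\gamma\gamma'$, where $\gamma$ and $\gamma'$ are monomials of degree $0$ supported in $A$ and in $I_d\setminus A$ respectively. The action of $\gamma$ permutes the $x_i$ with $i\in A$ up to sign and fixes the others. Since $l-1$ is even, it fixes $x^\alpha$. It also fixes $\gamma'$, whereas $\gamma\cdot\gamma=-\gamma$ because $\gamma$ is odd. Hence $\gamma\cdot b=-b$, contradicting \eqref{conj}.

\smallskip
\emph{Step 2: removing the Clifford generators.}
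We have $c_i\cdot b=\pm x^\alpha c^{\epsilon+1_i+1_{w(i)}}w$. The vectors $1_i+1_{w(i)}$ span the space of vectors in $\mathbb{Z}_2^d$ with even sum on each orbit of $w$. By Step~1 and \eqref{conj}, we may therefore assume that $b=x^\alpha w$.

\smallskip
\emph{Step 3: moving the exponents.}
Mark one point in each orbit of $w$. Suppose that $\alpha_j<l-1$ for an unmarked $j$, and let $i$ be the marked point of its orbit. Then $x^{\alpha+1_j}$ occurs in $x_jg_{0,w}$, which equals $x_ig_{0,w}$ by \eqref{slide}. So $\alpha_i>0$ and $x^{\alpha+1_j-1_i}w$ occurs in $z$. Repeating this, we may assume that $\alpha_j=l-1$ for every unmarked $j$.

\smallskip
\emph{Step 4: all weights are even.}
Let $A$ be an orbit of $w$, and let $\gamma=\prod_{i\in A}c_i$. The action of $\gamma$ negates exactly those $x_i$ with $i\in A$. Also $\gamma\cdot w=(-1)^{|A|-1}w$, since $w$ permutes the anticommuting factors of $\gamma$ by a cycle of length $|A|$. So $\gamma\cdot b=(-1)^kb$, where $k$ is the weight of $A$, and $k$ is even by \eqref{conj}.

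\smallskip
An orbit with $q+1$ elements and exponent $r$ at its marked point now has weight $ql+r$, where $0\leq r<l$. The nonzero weights therefore form a partition $\mu$ with even parts, and $n(\mu)$ is the size of the support of $b$. Thus $\mu\in\Pev$. Conjugate $b$ by a permutation that carries the orbits of nonzero weight to the corresponding intervals $B_h$, respecting cyclic order and sending marked points to right endpoints. The result is $b(\mu)$, which occurs in $z$ by \eqref{conj}.
\end{proof}

\section{Center of $\gS$}

\subsection{Leading terms}

Pad $\mu\in\Pev$ with zeros to make a $d$-tuple, and let $\nu\sim\mu$ run over its distinct rearrangements. Then
$$p_d(\mu)=\sum_{\nu\sim\mu}\hx_1^{\nu_1}\cdots\hx_d^{\nu_d}$$
lies in $Z(\Sf)$ by Lemma~\ref{central}. For $k=ql+r$ with $0\leq r<l$, Lemma~\ref{power} shows that $\hx_i^k=\hx_i^r(\hx_i^l)^q$ lies in $F_{k-q}$, with $\gr_{k-q}\hx_i^k$ equal to $y_i(k):=x_i^ry_i^q$. Hence $p_d(\mu)\in F_{k(\mu)}$, and
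\begin{equation}\label{murphy}
m_d(\mu):=\gr_{k(\mu)}p_d(\mu)=\sum_{\nu\sim\mu}y_1(\nu_1)\cdots y_d(\nu_d)\ \in Z(\gS).
\end{equation}

We need just one coefficient of one kind of product of the $t_{ji}$.

\begin{Lemma}\label{star}
Let $j_1,\dots,j_q<i$ be distinct, and let $0\leq r<l$. Then the monomial
$$x_{j_1}^{l-1}\cdots x_{j_q}^{l-1}\,x_i^r\,(j_1\ i)\cdots(j_q\ i)$$
has coefficient $1$ in $x_i^r\,t_{j_1i}\cdots t_{j_qi}$.
\end{Lemma}

\begin{proof}
This is trivial for $q=0$. Otherwise put $j=j_q$ and write the product as $Ut_{ji}$, where $U$ is supported in $I_d\setminus\{j\}$. In any monomial occurring in
$$U\,x_i^{l-1-p}(c_jc_i)^ex_j^p\,(j\ i)\qquad(e=0,1),$$
the exponent of $x_j$ is $p$ and that of $c_j$ is $e$. So only the summand with $p=l-1$ and $e=0$ contributes. It equals $x_j^{l-1}\,U\,(j\ i)$, and the lemma follows by induction on $q$.
\end{proof}

\subsection{Murphy basis}

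\begin{Proposition}\label{triangular}
Let $\lambda,\mu\in\Pev$ with $n(\lambda)\geq n(\mu)$. The coefficient of $b(\lambda)$ in $m_d(\mu)$ is $1$ if $\lambda=\mu$, and $0$ otherwise.
\end{Proposition}

\begin{proof}
Substitute $y_i=\sum_{j<i}t_{ji}$ in \eqref{murphy} and expand. A term is specified by choosing $\nu\sim\mu$ and, for each $i$ with $\nu_i=ql+r>0$, a list $j_1,\dots,j_q$ of indices less than $i$. The term is the ordered product $T=\prod_{\nu_i>0}T_i$, where
$$T_i=x_i^r\,t_{j_1i}\cdots t_{j_qi}\quad\text{is supported in}\quad A_i=\{j_1,\dots,j_q,i\}.$$
Counted with repetition, exactly $n(\mu)$ indices are listed in the $A_i$.

Suppose that $b(\lambda)$ occurs in $T$. Its support has $n(\lambda)\geq n(\mu)$ elements and lies in $\bigcup A_i$. So no index is repeated, either within one $A_i$ or between two of them, and $\bigcup A_i=I_{n(\lambda)}$. By \eqref{cycle}, each monomial of $T_i$ then has permutation $(j_q\ \dots\ j_1\ i)$, and its degree is $q(l-1)+r$. Hence $A_i$ is an orbit of $b(\lambda)$, of weight $ql+r=\nu_i$. It follows that the $A_i$ are the intervals $B_h$ of $\lambda$, and that $\lambda=\mu$.

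All the choices are now determined. The $i$ with $\nu_i>0$ are the right endpoints of the $B_h$, the corresponding $\nu_i$ is $\mu_h$, and comparing cycles gives $(j_1,\dots,j_q)=(i-1,\dots,i-q)$. These choices do specify a term $T$ of $m_d(\mu)$. Its factors are supported in the disjoint intervals $B_h$, and by Lemma~\ref{star} the $h$th factor contains $b(B_h,r_h)$ with coefficient $1$. So $b(\mu)$ has coefficient $1$ in $T$.
\end{proof}

\begin{Theorem}\label{graded}
Suppose that $l$ is odd and $2$ is not a zero divisor in $R$. Then the $m_d(\mu)$ with $\mu\in\Pev$ are an $R$-basis of $Z(\gS)$.
\end{Theorem}

\begin{proof}
Let $\pi:Z(\gS)\to R^{\Pev}$ record the coefficients of the standard monomials. Order $\Pev$ so that $n(\mu)$ is weakly increasing. By Proposition~\ref{triangular} the vectors $\pi(m_d(\mu))$ form a unitriangular matrix, so they are a basis of $R^{\Pev}$. By Proposition~\ref{detect}, $\pi$ is injective. Hence $\pi$ is an isomorphism taking the $m_d(\mu)$ to a basis.
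\end{proof}

\section{Center of $\Sf$}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $z\in Z(\Sf)\cap F_k$. By Theorem~\ref{graded}, $\gr_kz$ is a linear combination of the $m_d(\mu)$ with $k(\mu)=k$. Subtracting the same combination of the $p_d(\mu)$ from $z$ leaves an element of $Z(\Sf)\cap F_{k-1}$. By induction on $k$, the $p_d(\mu)$ span $Z(\Sf)$.

They are linearly independent: given a nontrivial relation among them, applying $\gr_k$ for the largest $k=k(\mu)$ involved would give a nontrivial relation among the $m_d(\mu)$. Finally, each $p_d(\mu)$ is a symmetric polynomial in $\hx_1^2,\dots,\hx_d^2$, and all such polynomials lie in $Z(\Sf)$ by Lemma~\ref{central}.
\end{proof}

\begin{Remark}\label{two}
The hypothesis on $2$ is necessary. Let $l$ be odd and $R$ arbitrary. By Theorem~\ref{main} for $R_0=\mathbb{Z}[f_{l-2},f_{l-4},\dots]$ and base change, the $p_d(\mu)$ with $\mu\in\Pev$ still span the symmetric polynomials in $\hx_1^2,\dots,\hx_d^2$. Proposition~\ref{triangular} holds over any $R$. So the $p_d(\mu)$ are still independent, and a standard monomial occurs in the leading term of every nonzero element of their span.

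Now suppose that $2a=0$ for some nonzero $a\in R$. Put
$$z=a\sum_{i<j}\hc_i\hc_j\quad\text{if } d\geq2,\qquad\qquad z=a\hx_1\quad\text{if } d=1 \text{ and } l\geq3.$$
Since $a=-a$, the even element $z$ commutes with every generator. It is nonzero, and no standard monomial occurs in its leading term. Therefore it is not a symmetric polynomial in $\hx_1^2,\dots,\hx_d^2$.
\end{Remark}

\end{document}
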